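# Outage Probability of IRS-aided and Multi-hop MIMO Systems at Any Size, Correlation and SNR: When Is the Mutual Information Gaussian?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The central limit theorem (CLT) for the mutual information (MI) of MIMO systems aided by an intelligent reflecting surface (IRS) is known for two hops, proportional dimensions, bounded correlation matrices and a fixed signal-to-noise ratio (SNR). We remove all four restrictions. For a cascade of any number of correlated Rayleigh hops, we give a closed-form mean $\bar I$, variance $V$ and error parameter $\theta\le1$. The MI is within $C\theta$ of $\mathsf N(\bar I,V)$ in Wasserstein distance and within $C\theta/\sqrt V$ in total variation, where $C$ depends only on the number of hops. Both orders are attained, and the CLT holds if and only if $\theta/\sqrt V\to0$. In the classical regime with $N$ antennas, the outage probability is approximated to within $O(1/N)$, uniformly in the rate. For uncorrelated channels, the CLT holds exactly when the second smallest dimension diverges, whatever the SNR.

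## I. Introduction

An IRS links two transceivers through a product of random channel matrices. The reliability of such a link is governed by the distribution of its MI, which is usually replaced by a Gaussian law. A designer therefore needs to know when this replacement is valid and how large the error is.

For single-hop MIMO channels, Hachem *et al.* [4] proved the CLT under Kronecker correlation. Recent work treats non-Gaussian coefficients [5] and, for the mean, general covariance structures [6]. These results assume proportional dimensions, bounded correlation and fixed SNR. Non-asymptotic concentration bounds appear in [7], and a CLT for IRS-aided links with a single receive antenna in [11].

For two hops, the deterministic approximation of the mean is due to Hoydis *et al.* [8], and the uncorrelated CLT to Zheng *et al.* [9]. Zhang, Yu and Song [1, Theorem 2] proved the CLT with general correlation. The closest later work is [2], which gives the rate $O(1/N)$ for the mean, the variance and the characteristic function. It was extended to relays and active IRSs in [3]. All three keep the same asymptotic regime. For more hops, the first-order limit was obtained in [10]. To our knowledge, neither a Gaussian approximation uniform in the parameters nor a criterion for Gaussianity has been available, even for one hop.

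### A. Contributions

1. We bound the Wasserstein and total variation errors of the Gaussian approximation for any number of hops, with no assumption on dimensions, correlation or SNR (Theorem 1).
2. We give a necessary and sufficient condition for the CLT (Theorem 2).
3. We bound the error in the outage probability and show that its order is attained (Theorem 3 and Proposition 1).

As in [1], we condition on all hops but one. The single-hop analysis uses Stein's method [12] with an approximate inverse of the generator, in the spirit of [13], built along a characteristic flow (cf. [14]). Uniformity rests on a coupling: weighting the channel law by $e^{\mathrm{MI}}$ changes each Gaussian factor by rank at most one. We derive it from the induced Ginibre ensemble [17] and combine it with the barrier method of [15], [16].

### B. Organizations

Section II gives the model, Section III the distribution of the MI, and Section IV the outage probability. Section V concludes. The proofs are in the appendices.

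*Notations:* Scalars stand for multiples of the identity matrix, and $A^*$ is the conjugate transpose. The norms $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_p$ are the spectral, Frobenius and $L^p(\mathbb P)$ norms. We write $e_r(A)$ for the $r$-th elementary symmetric function of the eigenvalues. The Wasserstein-1 and total variation distances are $d_W$ and $d_{TV}$, and $\Phi$ is the standard normal distribution function. Constants $c,C$ and those in $\lesssim,\asymp$ depend only on the number of hops, unless stated otherwise.

## II. System Model

### A. Channel Model

Consider the $K$-hop channel
$$H=\Sigma_0^{1/2}X_1\Sigma_1^{1/2}X_2\cdots X_K\Sigma_K^{1/2},\qquad K\ge1 .$$
The $X_j$ are independent with i.i.d. $\mathcal{CN}(0,1)$ entries, and the $\Sigma_j$ are arbitrary nonzero positive semidefinite matrices. An IRS with correlation matrices $T_1,R_2$ and phase shifts $\Psi$ contributes $T_1^{1/2}\Psi R_2\Psi^*T_1^{1/2}$. The model of [1] is $K=2$ with $(\Sigma_0,\Sigma_1,\Sigma_2)=(R,S/L,T/M)$. By unitary invariance, we take $\Sigma_j$ diagonal and positive definite, of size $n_j$.

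### B. Mutual Information and Outage Probability

At SNR $\rho>0$, the MI and the outage probability at rate $R_0$ are
$$I=\log\det(1+\rho HH^*),\qquad P_{out}(R_0)=\mathbb P(I<R_0).$$

## III. Characterization of the MI

### A. Deterministic Quantities and Existing Results

Let $k,t_0,\dots,t_K>0$ solve
$$P_j=t_j\Sigma_j(1+t_j\Sigma_j)^{-1},\qquad \operatorname{Tr}P_j=k\ \ (0\le j\le K),\qquad \prod_jt_j=\rho k^K. \tag{1}$$
The solution exists and is unique. Indeed, the trace conditions make each $t_j/k$ an increasing function of $k$, so $\prod_jt_j/k^K$ increases from $0$ to $\infty$ on $(0,\min_jn_j)$. Put
$$\bar I=\sum_j\log\det(1+t_j\Sigma_j)-Kk,\qquad q_j=\frac{\operatorname{Tr}P_j^2}{k},\qquad v_j=1-q_j,\qquad \pi_j=\|P_j\|.$$
Permuting the $\Sigma_j$ does not change the law of $I$ (Lemma 1), so we label them with $q_0\ge q_1\ge\dots\ge q_K$. Let $q_0^\star=q_0$ and $q_j^\star=\min\{q_j,\frac{k+1}{k+2}\}$ for $j\ge1$. Define
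$$V=-\log\Big[\prod_j(1-q_j^\star)\Big(1+\sum_j\frac{q_j^\star}{1-q_j^\star}\Big)\Big],\qquad \theta=\min\Big\{1,\frac{\max_{i\ne j}\pi_i\pi_j}{kv_1}\Big\}.$$

**Remark 1.** In the notation and labeling of [1], the solution of (1) is $k=Mg\bar g$ and $(t_0,t_1,t_2)=(\rho k/(L\delta),L\delta\bar g,Mg)$. Thus $\bar I$ is the mean used there. Without the truncation,
$$e^{-V}=1-q_0q_1-q_0q_2-q_1q_2+2q_0q_1q_2=(1-\gamma_S\gamma_T)(1-\gamma_R\Gamma),$$
which is the large-$L$ variance of [1]. The truncation is inactive when $\theta\le1/4$. It cannot be dropped in general: for a fixed square channel and $\rho\to\infty$, the untruncated formula diverges while $I-\bar I$ converges in law.

### B. Gaussianity of the MI

**Theorem 1.** *For each $K$ there is a constant $C$ such that, for all dimensions, all $\Sigma_0,\dots,\Sigma_K$ and all $\rho>0$,*
$$d_W\big(I,\mathsf N(\bar I,V)\big)\le C\theta,\qquad d_{TV}\big(I,\mathsf N(\bar I,V)\big)\le \frac{C\theta}{\sqrt V}.$$
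*In particular, $|\mathbb EI-\bar I|\le C\theta\le C$.*

*Proof:* See Appendices A–D.

**Theorem 2.** *Along any sequence of $K$-hop channels and SNRs, $(I-\bar I)/\sqrt V$ converges in distribution to $\mathsf N(0,1)$ if and only if $\theta/\sqrt V\to0$.*

*Proof:* See Appendix E.

**Remark 2.** The assumptions of [1], [2] are $M\asymp N\asymp L$, bounded spectral norms, normalized traces bounded below, and fixed $\rho$. The inequalities $k\le t_j\operatorname{Tr}\Sigma_j$ and the product condition in (1) then bound every $\|t_j\Sigma_j\|$. Hence $k\asymp t_j\operatorname{Tr}\Sigma_j$, and (1) gives $k\asymp N$ and $q_j,v_j\asymp1$. So $V\asymp1$, $\theta\asymp1/N$, and the CLT of [1] holds in total variation at rate $O(1/N)$. The constants in this remark depend on the assumed bounds and on $\rho$.

### C. Uncorrelated Cases

**Corollary 1.** *If every $\Sigma_j$ is a multiple of the identity, the CLT of Theorem 2 holds if and only if the second smallest of $n_0,\dots,n_K$ tends to infinity. The SNR may vary arbitrarily.*

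*Proof:* Here $q_j=\pi_j=k/n_j$, and $V\asymp-\log(1-q_0q_1^\star)$ by (3) below. Suppose $n_1\to\infty$. If $v_1\ge n_1^{-1/4}$, then $\theta/\sqrt V\lesssim1/(v_1\sqrt{n_0n_1})\to0$. Otherwise $V\gtrsim\log n_1$. If $n_1$ is bounded along a subsequence, then along it $\theta\asymp k\asymp\sqrt V$. ∎

For a single IRS, the condition says that the median of $M,N,L$ diverges.

## IV. Outage Probability Analysis

The following is immediate from Theorem 1.

**Theorem 3.** *For every channel and SNR,*
$$\sup_{R_0}\Big|P_{out}(R_0)-\Phi\Big(\frac{R_0-\bar I}{\sqrt V}\Big)\Big|\le\frac{C\theta}{\sqrt V}.$$

**Proposition 1.** *Let $n<m\le2n$, let $\Sigma_0$ be the identity of size $n$, and let the other $\Sigma_j$ be identities of size $m$. Then $\theta\to1/(m-n)$ as $\rho\to\infty$. For all large $\rho$, the left sides in Theorems 1 and 3 are at least a constant multiple of the right sides.*

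*Proof:* See Appendix F.

**Remark 3.** The constant does not depend on the phase shifts. Minimizing the Gaussian approximation over $\Psi$, as proposed in [1], therefore gives an outage probability within $2C\sup_\Psi\theta/\sqrt V$ of the true minimum.

## V. Conclusion

We determined when the closed-form Gaussian approximation of the MI of cascaded Rayleigh channels is valid, and bounded its error for all parameters. The constants are not explicit, and sharpness is proved for a family of channels rather than for each channel. The bounds control absolute error, so they do not justify the approximation far in the tails. Direct links and non-Gaussian fading are not covered.

## Appendix A. Preliminary Results

Put $Z_j=X_j/\sqrt k$ and $D_j=(t_j\Sigma_j)^{-1}$. Then $P_j=(1+D_j)^{-1}$, and $W=\rho HH^*$ is the Gram matrix of $D_0^{-1/2}Z_1\cdots Z_KD_K^{-1/2}$. Write
$$F=I-\bar I,\qquad \nu=\sqrt{q_0q_1},\qquad \pi_\star=\max_j\pi_j,$$
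$$\kappa=\operatorname{Tr}W(1+W)^{-1},\qquad \kappa_2=\operatorname{Tr}W^2(1+W)^{-2},\qquad \dot\kappa=\kappa-\kappa_2 .$$
We write $Y\prec a$, or $Y=O_\prec(a)$, if for every $p$ we have $\|Y\|_p\le C_pa$ whenever $\theta\le c_p$. By Hölder's inequality, such bounds multiply.

From $q_j\le\pi_j\le\min\{1,k\}$ and $\pi_j^2\le kq_j$, considering $v_1\ge1/2$ and $v_1<1/2$ separately, we get
$$\theta\le2\nu,\qquad \nu\le\pi_\star,\qquad 1+kv_1\le2/\theta. \tag{2}$$
Let $\boxplus$ denote addition of the odds $q/(1-q)$, so that $1-q\boxplus\tilde q=(1-q)(1-\tilde q)/(1-q\tilde q)$. Telescoping gives
$$V=-\sum_{j\ge1}\log\big(1-q_j^\star(q_0^\star\boxplus\dots\boxplus q_{j-1}^\star)\big)\asymp-\log(1-q_0q_1^\star)\ge\nu^2/2, \tag{3}$$
and the indices $1,\dots,K$ may be taken in any order. The comparison holds because each $\boxplus$-sum lies in $[q_0,Kq_0]$ and each argument of the logarithm is at least $(1-q_0q_1^\star)/2$.

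We also use Chevet's inequality with Gaussian concentration [22]: for $A,B\succeq0$ and standard Gaussian $X$,
$$\big\|\,\|A^{1/2}XB^{1/2}\|^2\big\|_p\le C_p\big(\|A\|\operatorname{Tr}B+\|B\|\operatorname{Tr}A\big). \tag{4}$$

**Lemma 1** (cf. [18]). *The law of the nonzero spectrum of $W$ is invariant under permutations of the $\Sigma_j$.*

*Proof:* Pad the $\Sigma_j$ with zeros to a common size and multiply each $\Sigma_j^{1/2}$ on both sides by independent Haar unitaries. All factors are then independent and bi-unitarily invariant. Such a matrix has the law of its adjoint, so $AB\overset d=(AB)^*=B^*A^*\overset d=BA$. ∎

**Lemma 2.** *Weight the law of $(X_1,\dots,X_K)$ by $\sum_ra_re_r(W)$, with $a_r\ge0$, and normalize. The resulting matrices $X_j^\sharp$ can be coupled with the $X_j$ so that $\operatorname{rank}(X_j^\sharp-X_j)\le1$ for all $j$.*

*Proof:* Let $X$ be an $r\times r$ standard Gaussian matrix, $z$ an independent standard Gaussian vector, and $y=X^{-1}z$. The matrix $X(1+yy^*)^{1/2}$ differs from $X$ by rank one. It is right unitarily invariant and has Gram matrix $XX^*+zz^*$. By the Wishart density, it has the law of $X$ weighted by $|\det X|^2$.

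Now condition on $X_1,\dots,X_{K-1}$. By Cauchy–Binet, the weight is a nonnegative combination of squared minors of $X_K$ in suitable orthonormal bases. Choose a minor with the corresponding probability and apply the construction above. Averaging over $X_K$ leaves a weight of the same form on the first $K-1$ hops, so induction applies. ∎

**Lemma 3.** *The function $\bar I$ is convex in $\log\rho$, with derivative $k$. Suppose $|\mathbb EF|\le C$ for all $K$-hop channels and SNRs. Then, without restriction on $\theta$,*
$$\mathbb P\big(|F(\rho e^s)-F(\rho)|>C(1+|s|)+y\big)\le2e^{-y},\qquad \big\||\kappa-k|+\dot\kappa\big\|_p\le C_p(1+kv_0).$$

*Proof:* The first assertion follows by differentiating $\bar I$ and using (1).

Let $L=I(\rho e^s)-I(\rho)$ and $m=\log(\mathbb Ee^{I(\rho e^s)}/\mathbb Ee^{I(\rho)})$. Under the weight $e^{I(\rho)}$, we have $\mathbb Ee^{L-m}=1$. Under the weight $e^{I(\rho e^s)}$, we have $\mathbb Ee^{m-L}=1$. By Lemma 2 and interlacing, either weighting changes $L$ by at most $K|s|$. Markov's inequality gives $\mathbb P(|L-m|>K|s|+y)\le2e^{-y}$. The hypothesis then identifies $m$ up to $C(1+|s|)$.

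In $\rho=t_0\prod_{j\ge1}(t_j/k)$, every factor increases with $k$. Thus replacing $\rho$ by $\rho e^s$, with $|s|\le2$, changes $\log t_0$ by at most $2$ and $k$ by $O(kv_0)$. Hence $\|L-ks\|_p\le C_p(1+kv_0)$. The last claim follows because $I$ is convex in $\log\rho$ with derivative $\kappa$, and $\dot\kappa\lesssim\kappa(e\rho)-\kappa(\rho)$. ∎

**Lemma 4.** *Let $\theta\ge c_0>0$. If $K=1$, or if $|\mathbb EF|\le C$ for all single-hop channels, then $\mathbb EF\ge-C(c_0)$.*

*Proof:* Let $r$ be an integer nearest to $k$. Let $N_j$ be a sum of independent Bernoulli variables whose means are the entries of $P_j$. It has mean $k$ and variance $kv_j$, and
$$\mathbb P(N_j=r)=\det(1-P_j)\,e_r(D_j^{-1}).$$
The variables $(N_j-r+1)_+$ and $(r+1-N_j)_+$ have means $\gtrsim1+\sqrt{kv_j}$ (use the fourth moment when $kv_j\ge1$) and second moments $\lesssim1+kv_j$. So $\mathbb P(N_j\ge r)$ and $\mathbb P(N_j\le r)$ are at least $c$. For $j=0,1$, the variance is bounded by (2). Chebyshev's inequality and unimodality then give $\mathbb P(N_j=r)\ge c(c_0)$.

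Let $\ell_j=\mathbb E\log\det(ZD_j^{-1}Z^*)$, where $Z$ has $r$ rows and $\mathcal{CN}(0,1/k)$ entries. Cauchy–Binet and Jensen's inequality, applied hop by hop, give
$$\mathbb EI\ge\mathbb E\log e_r(W)\ge\log e_r(D_0^{-1})+\sum_{j\ge1}\ell_j .$$
It remains to show $\ell_j\ge\log\det(1+D_j^{-1})-k-C$. For $j=1$, Jensen's inequality gives
$$\ell_1\ge\log e_r(D_1^{-1})+\sum_{l\le r}\psi(l)-r\log k\ge\log e_r(D_1^{-1})-k,$$
where $\psi$ is the digamma function. For $r=0$, the required bound holds for all $j$, since $\mathbb P(N_j=0)\ge1/2$.

For $j\ge2$ and $r\ge1$, take the single hop with end matrices $t$ (of size $r$) and $D_j^{-1}$, at SNR $1/k$. Its parameter $t_1$ maximizes $\log\det(1+t_1D_j^{-1})-kt_0t_1$. Comparing with $t_1=1/t_0$, its deterministic mean is at least
$$r\log t+\log\det(1+D_j^{-1})-k+\log\mathbb E\,t_0^{\,r-N_j}.$$
The last term is at least $\log c$. Apply the hypothesis and let $t\to\infty$. ∎

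## Appendix B. Resolvent Estimates for One Hop

In Appendices B and C, $K=1$. We write $D,P,q,v,\pi$ for one end and use tildes for the other. Every statement has a mirror image obtained by exchanging the ends. The diagonal entries are $d_i,p_i$, and $z_j$ are the columns of $Z$. Put
$$\Delta=1-q\tilde q=v+q\tilde v=\tilde v+\tilde qv,$$
so that $\theta\asymp\min\{1,\pi\tilde\pi/(k\Delta)\}$. Let $\mathcal D=\operatorname{diag}(D,\tilde D)$, $\mathcal P=\operatorname{diag}(P,\tilde P)$, and
$$\mathcal M=\begin{pmatrix}D&Z\\-Z^*&\tilde D\end{pmatrix},\qquad \mathcal N=\mathcal M^{-1}=\begin{pmatrix}G&-B\\B^*&\tilde G\end{pmatrix}.$$
Then $G=(D+Z\tilde D^{-1}Z^*)^{-1}$, $GZ=B\tilde D$, $Z\tilde G=DB$, $BZ^*=1-GD$, and $\kappa=\operatorname{Tr}BZ^*$. Since $\mathcal M+\mathcal M^*=2\mathcal D$,
$$\mathcal N^*\mathcal D\mathcal N=\mathcal N\mathcal D\mathcal N^*=\operatorname{diag}(G,\tilde G),\qquad \|\mathcal D^{1/2}\mathcal N\mathcal D^{1/2}\|\le1. \tag{5}$$
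Let $\check Z=P^{1/2}Z\tilde P^{1/2}$, and let $\mathcal W$ be the skew-Hermitian matrix with zero diagonal blocks and upper block $\check Z$. Then
$$\check{\mathcal N}:=\mathcal P^{-1/2}\mathcal N\mathcal P^{-1/2}=(1-\mathcal P+\mathcal W)^{-1},\qquad F=\log\det(1-\mathcal P+\mathcal W)+k.$$
Set $g=\operatorname{Tr}G/k=1+x$, $\alpha=\operatorname{Tr}PG/k$ and $\omega=\operatorname{Tr}(1-P)G$.

**Lemma 5.** *Let $\tau=\Delta/12$ and $G^+=(D+\sum_jz_jz_j^*/(\tilde d_j+\tau))^{-1}$, where one prescribed column may be omitted. Then $\|G^+\|\prec1/\Delta$ and $\operatorname{Tr}G^+\prec k$.*

*Proof:* If $\pi\le1/2$, then $G^+\preceq2P$ and we are done. Assume $\pi>1/2$, so that $k\Delta/\tilde\pi\gtrsim1/\theta$. Fix $p$ and a large constant $\Lambda=\Lambda(p)$.

We reserve a set $J$ of the remaining columns, of mass $\mu=\sum_J\tilde p_j$. Let $M_0$ be $(G^+)^{-1}$ without these columns. Let $\gamma_1\ge\gamma_2\ge\cdots$ be the eigenvalues of $M_0^{-1}$, and put $T_l=\sum_{i>l}\gamma_i$. We first choose $J$ and $l\ge4p$ such that
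$$\mu\asymp k\Delta,\qquad 4l\tilde\pi\le\mu,\qquad l\le C_pk\Delta,\qquad \|\Delta\gamma_{l+1}+T_l/k\|_{2p}\le C. \tag{6}$$

*Step 1: the case $k\Delta<\Lambda$.* For small $\theta$, $\tilde\pi$ is small, so $\Delta\ge1/2$ and $1/2<k\le2\Lambda$. Reserve all columns and take $l=\lceil4\Lambda\rceil$. At most $2k$ entries of $D^{-1}$ exceed $1$, and the others sum to at most $2k$. This gives (6).

*Step 2: the case $k\Delta\ge\Lambda$.* Choose $\mu\in[k\tau,k\tau+1]$ and $l=\lfloor k\tau/4\rfloor$. The polynomial $\chi(t)=\mathbb E\det(t+M_0)$ is obtained from $\det(t+D)$ by applying $1+h_j\partial_t$ for each column in $M_0$, where $h_j=1/(k(\tilde d_j+\tau))$.

We use the barrier argument of [15], [16]. Let $f$ be real-rooted, let $\varphi=f'/f$, and suppose $\varphi(t)\le2k$ at a point $t$ to the right of the roots. Then $t'=t-h/(1+2kh)$ is also to the right of the roots. The polynomial $f+hf'$ is real-rooted, with logarithmic derivative $\varphi+h\varphi'/(1+h\varphi)$. This is at most $2k$ at $t'$. Indeed, if $\varphi(t')>2k$, concavity of $1/\varphi$ gives, at $t'$,
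$$\varphi-2k\le\frac{2kh|\varphi'|}{(1+2kh)\varphi}\le\frac{h|\varphi'|}{1+h\varphi}.$$
The total shift is $\sigma=k^{-1}\sum(\tilde d_j+\tau+2)^{-1}$, summed over the columns in $M_0$. It satisfies
$$1\ge\sigma\ge\frac12+\frac{\tilde v}4-\frac\tau2-\frac{\mu+1}k\ge\frac12-\frac v4 .$$
Consequently $\sigma\operatorname{Tr}(D+\sigma)^{-1}\le k(1-(1-\sigma)v)\le2k\sigma$. Starting the barrier at $\sigma$, we find that $\chi$ has negative roots and $\chi'(0)/\chi(0)\le2k$.

Under the weight $\det M_0$, it follows that $\mathbb E\,e_j(M_0^{-1})\le(2k)^j/j!$. Also $j!\,e_j(M_0^{-1})\ge(\sum_{i\ge j}\gamma_i)^j$. By Lemma 2, the weighted and unweighted matrices can be coupled to agree as quadratic forms on a hyperplane. Interlacing gives $\|T_j\|_j\le2k$ for the unweighted law. Take $j=2p$ and use $\gamma_{l+1}\le2T_{2p}/l$ to obtain (6).

*Step 3: restoring the reserved columns.* Let $U$ be the eigenspace of $\gamma_1,\dots,\gamma_l$, and put
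$$Y_1=\tilde P_J^{1/2}Z_J^*\big|_U,\qquad Y_2=\tilde P_J^{1/2}Z_J^*M_0^{-1/2}\big|_{U^\perp}.$$
Since $(G^+)^{-1}\succeq M_0+Z_J\tilde P_JZ_J^*$, decomposing a vector along $U$ and $U^\perp$ gives
$$\|G^+\|\le(1+\|Y_2\|)^2/\lambda_{\min}(Y_1^*Y_1)+\gamma_{l+1}.$$
By (4) and (6), $\|Y_2\|^2$ is bounded in $L^{2p}$.

Let $A=(k/\mu)Y_1^*Y_1$. If $\dim U<l$, first pad $Y_1$ with independent columns. For a unit vector $e$, the variable $e^*Ae$ is a convex combination of independent exponentials with weights at most $1/(4l)$. Its Laplace transform is at most $(1+t/(4l))^{-4l}$, so $\mathbb E(e^*Ae)^{-2l}\le4^l$.

On a spherical cap of measure $(\lambda_{\min}/\lambda_{\max})^{l-1}$, we have $e^*Ae\le2\lambda_{\min}$. Averaging over $e$ therefore gives
$$\mathbb E\big[\lambda_{\min}(A)^{-l-1}\lambda_{\max}(A)^{1-l}\big]\le16^l.$$
By (4), $\lambda_{\max}(A)$ has bounded moments. Hölder's inequality now bounds $1/\lambda_{\min}(A)$ in $L^{2p}$. This proves the norm bound. Finally, $\operatorname{Tr}G^+\le l\|G^+\|+T_l$. ∎

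Let $G^{(j)}$ denote $G$ with column $j$ deleted.

**Lemma 6.** *We have $\|\check{\mathcal N}\|\prec1/\Delta$ and $\|\mathcal N\|_F^2\prec k/\Delta$. Each of $g$, $z_j^*G^{(j)}z_j$, $p_i/G_{ii}$, $1/g$, $q/\alpha$ and $kv/\omega$ is $\prec1$.*

*Proof:* The Hermitian matrix $\operatorname{diag}(1,-1)\mathcal M$ has the same singular values as $\mathcal M$. For $0\le\lambda\le\tau$, its Schur complement at $\lambda$ is
$$D-\lambda+Z(\tilde D+\lambda)^{-1}Z^*\succeq(G^+)^{-1}-\lambda .$$
The mirror image handles negative $\lambda$. So $\|\mathcal N\|\prec1/\Delta$. Two resolvent expansions around the contraction $(1+\mathcal W)^{-1}$ give $\|\check{\mathcal N}\|\le2+\|\mathcal N\|$.

For $\mathcal N_\tau=(\mathcal M+\tau)^{-1}$, identity (5) gives $\tau\|\mathcal N_\tau\|_F^2\le\operatorname{Tr}G^++\operatorname{Tr}\tilde G^+$. Now use $\mathcal N=(1+\tau\mathcal N)\mathcal N_\tau$.

Next, $G\preceq G^{(j)}\preceq G^+$ when column $j$ is omitted, and $1/\tilde G_{jj}=\tilde d_j+z_j^*G^{(j)}z_j$. This and its mirror image give the next three bounds. The last three follow by applying Jensen's inequality to weighted averages of $G_{ii}/p_i$. ∎

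For a matrix-valued function $Y(Z)$, put
$$\delta(Y)=\operatorname{Tr}Z^*Y-\frac1k\sum_{i,j}\frac{\partial Y_{ij}}{\partial Z_{ij}},\qquad \partial_Y=\sum_{i,j}Y_{ij}\frac{\partial}{\partial Z_{ij}} .$$
Gaussian integration by parts gives $\mathbb E[\delta(Y)f]=k^{-1}\mathbb E\,\partial_Yf$. In a direction $E$, the differentials are
$$dG=-GEB^*-BE^*G,\qquad dB=GE\tilde G-BE^*B,$$
$$d\tilde G=-B^*E\tilde G-\tilde GE^*B,\qquad \partial_EF=\operatorname{Tr}B^*E .$$
For deterministic diagonal $A$, it follows that
$$\delta(AB)=\operatorname{Tr}A\big(1-(D+\tilde g)G\big),\qquad \operatorname{Tr}A(G-P)=-\delta(APB)-\tilde x\operatorname{Tr}APG. \tag{7}$$

All our fields $Y$ are odd in $Z$, so they have mean zero. Meyer's inequality [20, Proposition 1.5.8] then reads
$$\|\delta(Y)\|_p\le C_pk^{-1}\big\|\,\|\nabla Y\|_{HS}\big\|_p . \tag{8}$$
Suppose $Y=P^{1/2}\check Y(\check Z)\tilde P^{1/2}$. Hölder's inequality for Schatten norms, with $\operatorname{Tr}P^2\operatorname{Tr}\tilde P^2=k^2\nu^2$, gives
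$$\|\delta(Y)\|_p\le C_p\,\nu\,\big\|\,\|\nabla\check Y\|_{F\to F}\big\|_p . \tag{9}$$

**Lemma 7.** *For diagonal $0\preceq A\preceq1-P$,*
$$x\prec\frac{\pi\nu}{k\Delta},\qquad \operatorname{Tr}A(G-P)\prec\pi\nu,\qquad \alpha-q\prec\frac{\pi^2\nu}{k\Delta},\qquad \omega\prec k\Delta,\qquad \kappa-k\prec\nu .$$

*Proof:* If $\Delta\le1/2$, then $\pi,\tilde\pi,\nu\asymp1$, and $k\Delta\ge1$ for small $\theta$. Use (8) in this case and (9) otherwise. For any deterministic diagonal $A_1,A_2$, we obtain
$$\delta(A_1BA_2)\prec\|A_1\|\|A_2\|\nu/\Delta .$$
We claim that
$$\delta(AB)\prec\nu,\qquad \delta(APB)\prec\pi\nu,\qquad \omega\prec k\Delta. \tag{10}$$
This is clear if $\Delta>1/2$. Let $\Delta\le1/2$. The variable $\delta=\delta(AB)$ is real, and integration by parts gives $\|\delta\|_{2p}^2\le2p\|k^{-1}\partial_{AB}\delta\|_p$. Here
$$\partial_{AB}\delta=\operatorname{Tr}B^*A(D+\tilde g)GAB+k^{-1}\operatorname{Tr}(AG)\operatorname{Tr}(B^*AB\tilde G).$$
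By (5) and $A\preceq\min\{1,D\}$, its modulus is at most $k\tilde g(1+\tilde g)+\omega\tilde g\|\tilde G\|$. Hence
$$\|\delta\|_{2p}^2\le C_p\big(1+\|\omega\|_{3p/2}/(k\Delta)\big).$$
On the other hand, (7) gives $\omega\min\{1,\tilde g\}\le kv+|\delta(P(1-P)B)|$. For $A=P(1-P)$, these two inequalities give $\|\delta\|_{2p}\le C_p$. Then $\omega\prec k\Delta$, and (10) follows for every $A$.

Put $\epsilon_1=\delta((1-P)B)$ and $\epsilon_2=\delta(B(1-\tilde P))$. By (7) and its mirror image,
$$\kappa-k=\tilde x\omega+\epsilon_1=x\tilde\omega+\epsilon_2,\qquad \tilde x=-\tilde\alpha x-\delta(B\tilde P)/k .$$
Therefore
$$x(\tilde\omega+\tilde\alpha\omega)=\epsilon_1-\epsilon_2-\omega\,\delta(B\tilde P)/k\prec\nu .$$
Lemma 6 gives $1/(\tilde\omega+\tilde\alpha\omega)\prec1/(k\Delta)$. So $x\prec\nu/(k\Delta)$, and likewise for $\tilde x$. The identity $x=-\alpha\tilde x-\delta(PB)/k$ supplies the extra factor $\pi$. The other claims now follow from (7), (10) and the formula for $\kappa-k$. ∎

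## Appendix C. The Single-hop Theorem

**Proposition 2.** *Let $K=1$. There are real random variables $\Gamma,\mathcal E$ such that, for all bounded $C^1$ functions $f$ with bounded derivative,*
$$\mathbb E[Ff(F)]=\mathbb E[\Gamma f'(F)+\mathcal Ef(F)],\qquad \mathbb E|\Gamma-V|\lesssim\theta\nu,\qquad \mathbb E|\mathcal E|\lesssim\theta .$$
*If $\theta$ is small, then also $\mathbb E|\kappa_2-k(q\boxplus\tilde q)|\lesssim\pi_\star\nu$.*

The standard bounds on solutions of Stein's equation [21, Lemma 2.4] give, for any $U>0$,
$$d_W(F,\mathsf N(0,U))\le2\epsilon,\qquad d_{TV}(F,\mathsf N(0,U))\le\frac{2\epsilon}{\sqrt U},\qquad \epsilon=\frac{\mathbb E|\Gamma-U|}{\sqrt U}+\mathbb E|\mathcal E|. \tag{11}$$
In view of (3), Proposition 2 therefore proves Theorem 1 for $K=1$.

*Proof of Proposition 2.* We interpolate from $F=0$, estimate the resulting kernel for small $\theta$, and then treat the remaining channels.

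*Step 1: interpolation.* Let $0<u\le1$, $w=\sqrt u$ and $\Delta_u=1-uq\tilde q$. Primes denote the resolvent and its blocks with $\mathcal D$ replaced by $\mathcal D'=(\mathcal D+1-u)/w$. In $\check{\mathcal N}',g',\alpha',\omega'$, we keep the original $\mathcal P$ and $k$.

The matrix $w\mathcal N'$ is the resolvent of the single-hop system with parameters $(u\mathcal P,uk)$ and Gaussian matrix $Z/w$. Mark the quantities of this system by a subscript $u$. Its $\pi,q,\nu$ are multiplied by $u$, its $\Delta$ is comparable to $\Delta_u$, and $\theta_u\lesssim u\pi\tilde\pi/(k\Delta_u)$. Whenever $\theta_u$ is small, Appendix B gives
$$\|\check{\mathcal N}'\|\prec\frac w{\Delta_u},\qquad \|\mathcal N'\|_F\prec w\sqrt{\frac k{\Delta_u}},\qquad g'=w(1+x_u),\qquad x_u\prec\frac{u\pi\nu}{k\Delta_u},$$
$$\omega'-wkv\prec w\pi\nu,\qquad \alpha'-wq\prec\frac{w\pi^2\nu}{k\Delta_u}. \tag{12}$$
For $u\le1/2$, the Frobenius bound uses $\|\mathcal N'\|_F\le\|\check{\mathcal N}'\|\|\mathcal P\|_F$. We also have
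$$\|\mathcal D^{1/2}\mathcal N'\|^2\prec\frac u{\Delta_u},\qquad \|\mathcal D^{1/2}\mathcal N'\|_F^2\prec u\min\Big\{k,\frac{1+k\Delta}{1-u}\Big\}. \tag{13}$$
The first bound and the bound $uk$ follow from (5) and $\mathcal D\preceq w\mathcal D'$.

For the remaining bound, let $d_i$ range over all entries of $\mathcal D$. Apply (5) row by row, with $\mathcal D'\succeq(1-u)/w$. The rows with $d_i\le1$ contribute at most $2w(\omega'+\tilde\omega')/(1-u)$. If $d_i>1$, write $1/\mathcal N'_{ii}=d_i'+y_i$, where $y_i\prec w$ by Lemma 6. The squared norm of that row is at most
$$(\mathcal N'_{ii})^2\Big(1+\frac{wy_i}{1-u}\Big)\prec\frac u{d_i^2(1-u)} .$$
Since $\sum_{d_i>1}1/d_i\le4k(v+\tilde v)$, this proves (13).

Differentiating $F_u=\log\det(1-u\mathcal P+w\mathcal W)+uk$ gives the exact identity
$$u\,\partial_uF_u=\delta(B')+ukx_u\tilde x_u,\qquad F_0=0 .$$
Put $b=k^{-1}\operatorname{Tr}B^*B'$. For any $u_0\le1$, integration by parts yields the identity of Proposition 2 with
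$$\Gamma=\int_0^{u_0}\operatorname{Re}b\,\frac{du}u,\qquad \mathcal E=F-F_{u_0}+\int_0^{u_0}kx_u\tilde x_u\,du. \tag{14}$$
For small $\theta$, take $u_0=1$. Then $\mathbb E|\mathcal E|\lesssim\theta$ by (12). Also $V=\int_0^1q\tilde q\,\Delta_u^{-1}du$, so we must compare $b$ with $uq\tilde q/\Delta_u$.

*Step 2: identities.* Define
$$a(A)=k^{-1}\operatorname{Tr}AG'G,\qquad b(\tilde A)=k^{-1}\operatorname{Tr}\tilde AB^*B',\qquad a=a(1).$$
For deterministic diagonal weights, the differentials in Appendix B give
$$a\big((D+\tilde g)A\big)=(1+\bar b)\,k^{-1}\operatorname{Tr}AG'-k^{-1}\delta(AG'B), \tag{15}$$
$$b\big((\tilde D+g)\tilde A\big)=a\,k^{-1}\operatorname{Tr}\tilde A\tilde G'+k^{-1}\delta(GB'\tilde A). \tag{16}$$
Taking the trace of $G'=G'G^{-1}G=G'DG+B'\tilde D'B^*$ gives
$$wg'=w\,a(D)+(1-u)b+b(\tilde D). \tag{17}$$
We will use $(D+\tilde g)P=1+\tilde xP$ and $(D+\tilde g)(1-P)=D+\tilde x(1-P)$.

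*Step 3: $\theta$ small and $\Delta>1/2$.* By (9),
$$\delta(PG'B)\prec w\pi^2\nu,\qquad \delta(GB'\tilde A)\prec w\pi\|\tilde A\|\nu .$$
Also $a\prec w\pi$, $a(P)\prec w\pi^2$ and $b(\tilde A)\prec w\|\tilde A\|$. Equations (15) and (16), with weights $P$ and $\tilde P$, become
$$a=(1+\bar b)wq+O_\prec(w\pi^2\nu/k),\qquad b=aw\tilde q+O_\prec(w\theta\nu).$$
Hence $\operatorname{Re}b-uq\tilde q/\Delta_u\prec w\theta\nu$. Integrating gives the bound on $\Gamma$.

For $\kappa_2=\operatorname{Tr}(Z^*B)^2$, take $u=1$. Direct differentiation gives
$$\kappa_2=\delta(BZ^*B)+\tilde g\operatorname{Tr}\tilde DB^*B+g\operatorname{Tr}DBB^* .$$
By (4), $\|\check Z\|\prec\sqrt{\pi_\star}$. The same bound holds for $\check B=P^{-1/2}B\tilde P^{-1/2}$. This is trivial if $\pi_\star>1/2$, and otherwise follows from $\check B=P^{-1/2}GP^{-1/2}\check Z(1-\tilde P)^{-1}$. Applying (9) to $\check B\check Z^*\check B$ gives $\delta(BZ^*B)\prec\pi_\star\nu$.

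Equation (16) with weight $1-\tilde P$ gives $\operatorname{Tr}\tilde DB^*B=kq\tilde v/\Delta+O_\prec(\pi\nu)$. Adding the mirror image proves the claim, since $q\boxplus\tilde q=(q\tilde v+\tilde qv)/\Delta$.

*Step 4: $\theta$ small and $\Delta\le1/2$.* Now $\theta\asymp1/(k\Delta)$. Put $\sigma=(\Delta\Delta_u)^{-1/2}$ and $\eta=w\sigma/k$. By (12) and (13),
$$a,\ b,\ a(P)\prec w\sigma,\qquad a(1-P),\ b(1-\tilde P)\prec w\sqrt{\Delta/\Delta_u}.$$
By (8), $\delta(PG'B)\prec w\sigma/\Delta$.

For the weighted divergences, two integrations by parts give
$$\mathbb E|\delta(Y)|^2=\frac1k\mathbb E\|Y\|_F^2+\frac1{k^2}\mathbb E\sum_{e,e'}\bar\partial_eY_{e'}\,\overline{\bar\partial_{e'}Y_e},$$
where $e,e'$ range over matrix entries. Let $Y_0$ be $G'B$, $GB'$ or $GDB$. In each case, the antiholomorphic differential is $-B_1E^*Y_0-Y_0E^*B_2$ with $B_1,B_2\in\{B,B'\}$. For $Y=AY_0$, the double sum is thus at most
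$$\|A^{1/2}Y_0\|_F^2\big(\|A^{1/2}B_1\|_F+\|A^{1/2}B_2\|_F\big)^2 .$$
Taking $A=1-P$ and using (5), we get
$$\|\delta(AY_0)\|_2\lesssim k^{-1/2}\big\|\,\|A^{1/2}Y_0\|_F\big\|_4 .$$
The same holds with the weight $1-\tilde P$ on the right. By (5) and (13),
$$\|\delta((1-P)G'B)\|_2+\|\delta(GB'(1-\tilde P))\|_2\lesssim w\sigma,\qquad \|\delta(GDB(1-\tilde P))\|_2\lesssim1 .$$

With errors measured in $L^2$, equations (15) and (16) now give
$$a(D)=(1+\bar b)wv+O(\eta),\qquad b(\tilde D)=aw\tilde v+O(\eta),\qquad a=(1+\bar b)wq+O(\eta/\Delta).$$
Substitute into (17), using $\tilde v\le\Delta$ and $v+q\tilde v=\Delta$. This gives
$$u=u\Delta(1+\bar b)+(1-u)b+O(\eta),$$
so $\Delta_u\operatorname{Re}b=uq\tilde q+O(\eta)$. Therefore
$$\mathbb E|\Gamma-V|\lesssim\frac1{k\sqrt\Delta}\int_0^1\frac{du}{\sqrt u\,\Delta_u^{3/2}}\lesssim\frac1{k\Delta}.$$

At $u=1$, we have $a(D)=v/\Delta+O(\theta)$ in $L^2$. Direct differentiation also gives
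$$\dot\kappa=\operatorname{Tr}DB\tilde DB^*=\tilde\omega\,a(D)-x\operatorname{Tr}(1-\tilde P)B^*DB+\delta(GDB(1-\tilde P)).$$
The middle trace is at most $\tilde\omega$ by (5). Lemma 7 yields $\mathbb E|\dot\kappa-kv\tilde v/\Delta|\lesssim1$, which proves the claim for $\kappa_2=\kappa-\dot\kappa$.

*Step 5: $\theta>c$.* Here $k\Delta\lesssim1$, $k\gtrsim1$ and $\nu\asymp1$. Take $\tau=1-u_0=\Lambda/(\Lambda+k)$, with $\Lambda$ a large constant. Then $\theta_u$ is small for $u\le u_0$, and $V=\log(1/\tau)+O(1)$. By (12), the integral in $\mathcal E$ is bounded in $L^1$. Hence $|\mathbb EF_{u_0}|\lesssim1$.

Write $F_{u_0}-F=\mathcal R-\mathcal R'-\tau k$, where
$$\mathcal R=\log\frac{\det(\mathcal M+\tau)}{\det\mathcal M}\ge\log(1+\tau kg),$$
$$0\le\mathcal R'=\log\frac{\det(1-u_0\mathcal P+\mathcal W)}{\det(1-u_0\mathcal P+\sqrt{u_0}\,\mathcal W)}\le\frac\tau{u_0}\kappa_{u_0}.$$
Here $\kappa_{u_0}$ is $\kappa$ for the interpolated system. Lemma 7 gives $\mathbb E\mathcal R'\lesssim1$, and Lemma 4 then gives $\mathbb E\mathcal R\lesssim1$. Thus $\mathbb E|\mathcal E|\lesssim1$ and $\mathbb P(g\le C)\ge1/2$.

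We improve the last bound by log-concavity. Let $M$ have distinct eigenvalues $\lambda$. The eigenvalues $\mu$ of $M+z_jz_j^*/\tilde d_j$ have density
$$(k\tilde d_j)^n\,\frac{\mathsf V(\mu)}{\mathsf V(\lambda)}\,e^{-k\tilde d_j\sum_i(\mu_i-\lambda_i)}$$
on the interlacing set, where $n$ is the size of $M$ and $\mathsf V$ is the Vandermonde product [19]. As the columns are added, these ratios telescope. Marginals of log-concave densities are log-concave [23], so the ordered spectrum of $G^{-1}$ has a log-concave law. Ties in $D$ are removed by continuity.

Since $1/g$ is concave in this spectrum, $t\mapsto\mathbb P(1/g\ge t)$ is log-concave. It equals $1$ at $0$ and is at least $1/2$ at $1/C$. Therefore $\mathbb P(g>t)\le C/t$, and $\mathbb Eg^{3/4}\lesssim1$.

By (5), (13) and Hölder's inequality,
$$\mathbb E\big(|a(D)|+|b(\tilde D)|\big)\le 2\,\mathbb E\Big[\sqrt{g/k}\,\|\mathcal D^{1/2}\mathcal N'\|_F\Big]\lesssim\frac w{\sqrt{k(1-u)}} .$$
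Equation (17) now gives
$$\mathbb E\Big|\Gamma-\log\frac1\tau\Big|\lesssim\int_0^{u_0}\Big(\frac1{k(1-u)^2}+\frac1{\sqrt{ku}\,(1-u)^{3/2}}\Big)du\lesssim1 .\qquad∎$$

## Appendix D. Proof of Theorem 1

We use induction on $K$ to prove Theorem 1 together with the following estimates for small $\theta$:
$$\kappa-k\prec\pi_\star,\qquad \|\kappa-k\|_2\lesssim\nu,\qquad \mathbb E|\kappa_2-k(q_0\boxplus\dots\boxplus q_K)|\lesssim\pi_\star\nu. \tag{18}$$
Lemma 7 and Proposition 2 give the case $K=1$. Let $K\ge2$.

*Step 1: decomposition.* By Lemma 1, place $\Sigma_1$ last. The other matrices form a $(K-1)$-hop system, marked by $A$. It has the same $k$ and $P_j$, and $\theta_A\le\theta$. Let $W_A$ be its Gram matrix on the side of the last hop. Put
$$\xi=\kappa_A-k,\qquad \lambda=\|W_A(1+W_A)^{-1}\|,\qquad \pi_A=\max_{j\ne1}\pi_j,\qquad q_A=\boxplus_{j\ne1}q_j .$$
By (3), $V=V_A+V_h$, where $V_h=-\log(1-q_1^\star\boxplus_{j\ne1}q_j^\star)\asymp V$; here $q_1^\star$ multiplies the $\boxplus$-sum.

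Given $W_A$, the channel is a single hop with end matrices $W_A$ and $D_1^{-1}$, at SNR $1/k$. Mark its deterministic quantities by hats, using the labels $A$ and $1$ for its ends. Define
$$I_A(s)=\log\det(1+e^sW_A),\qquad \beta(s)=\max_{t\ge0}\big[\log\det(1+tD_1^{-1})-ke^st\big].$$
When the maximizer $t=1+y$ is positive,
$$e^s=\frac1k\operatorname{Tr}\frac{P_1}{1+yP_1},\qquad -\beta'(s)=k+y\operatorname{Tr}\frac{P_1(1-P_1)}{1+yP_1}. \tag{19}$$
Both $I_A$ and $\beta$ are convex. By (1), the conditional deterministic mean is $\hat I=\min_s(I_A+\beta)$. At the minimizer $\hat s$, we have $\hat k=I_A'(\hat s)=-\beta'(\hat s)$. Hence $\hat k$ lies between $k$ and $k+\xi$. We obtain
$$F=F_h+F_A-E,\qquad F_h=I-\hat I,\qquad 0\le E:=I_A(0)+\beta(0)-\hat I\le|\hat s\xi| .$$
The main task is to prove
$$\mathbb E\hat\theta+\mathbb EE\lesssim\theta,\qquad \mathbb E\,\hat\theta\hat\nu+\mathbb E|\hat V-V_h|\lesssim\theta\nu. \tag{20}$$

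*Step 2: a bound for all $\theta$.* The definitions give
$$\hat V=\log\frac{\hat k+2}{1+\hat k\hat\Delta}+O(1),\qquad V_h=\log\frac{k+2}{1+kv_1}+O(1).$$
Rescaling a matrix $\Sigma$ moves all eigenvalues of $\Sigma(1+\Sigma)^{-1}$ in the same direction, and $p(1-p)$ is 1-Lipschitz. Therefore $\hat k\hat\Delta\le\dot\kappa_A+kv_1+2|\xi|$. Lemma 3 for the system $A$, together with (2), gives
$$\|\hat V-V_h\|_2\lesssim1/\theta. \tag{21}$$
If $\theta>c$, Lemma 4 also gives $\mathbb EE=\mathbb EF_h+\mathbb EF_A-\mathbb EF\lesssim1$. This proves (20) for $\theta>c$. Until the end of Step 4, assume $\theta$ is small.

*Step 3: the good event.* By induction, $\xi\prec\pi_A$ and $\|\xi\|_2\lesssim\min\{\nu,\pi_A\}$. Also $\lambda\prec\pi_A$. This is trivial if $\pi_A>1/2$. Otherwise $D_j^{-1}\preceq2P_j$, and (4), applied hop by hop, gives $\operatorname{Tr}W_A\prec k$ and $\|W_A\|\prec\pi_A$.

Put $\zeta=\pi_1|\xi|/(kv_1)$. For a small constant $c_1$, let
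$$\mathcal G=\{\pi_1\max(|\xi|,\lambda)\le c_1kv_1\}.$$
Then $\mathbb P(\mathcal G^c)\le C_p\theta^p$. On $\mathcal G$, equation (19) at $\hat s$ gives $|y|\pi_1\le2\zeta$. Since $\hat P_1=(1+y)P_1(1+yP_1)^{-1}$, we get
$$\frac{\hat P_1}{\hat k}=(1+O(\zeta))\frac{P_1}k,\qquad \hat v_1=(1+O(\zeta))v_1,\qquad |\hat s|\lesssim\frac{q_1|\xi|}{kv_1},\qquad \hat\pi_A\asymp\lambda. \tag{22}$$
In particular, on $\mathcal G$ we have $\hat\theta\lesssim\lambda\pi_1/(kv_1)\prec\theta$, and $\mathbb E[E;\mathcal G]\lesssim q_1\mathbb E\xi^2/(kv_1)\lesssim\theta$.

The monotonicity used in Step 2 also gives, on $\mathcal G$,
$$|\hat k\hat q_A-kq_A|\le\eta:=|\kappa_{2,A}-kq_A|+C\lambda|\xi|,\qquad |\hat k\hat q_1-kq_1|\le(\pi_1+\hat\pi_1)|\xi|. \tag{23}$$
By induction, $\mathbb E\eta\lesssim\pi_A\nu$. Moreover,
$$|\hat q_1/\hat k-q_1/k|\lesssim q_1\pi_1|\xi|/k^2 .$$
This follows from (22) if $q_1\le1/2$. If $q_1>1/2$, it follows from (23), because then $\hat k\asymp k$. Using $q_A\lesssim\pi_A$, we conclude that
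$$\mathbb E\big[|\hat q_A\hat q_1-q_Aq_1|;\mathcal G\big]\lesssim q_1\pi_A\nu/k\le v_1\theta\nu .$$
Both $1-\hat q_A\hat q_1$ and $1-q_Aq_1$ are at least $v_1/2$, and the truncations are inactive. Hence $\mathbb E[|\hat V-V_h|;\mathcal G]\lesssim\theta\nu$ and $\mathbb E[\hat\nu^2;\mathcal G]\lesssim\nu^2$. This proves the part of (20) on $\mathcal G$.

*Step 4: the complement.* By (2), (21) and $\hat\theta,\hat\nu\le1$, it suffices to show $E\prec1$. Fix a large constant $\Lambda$.

Suppose $kv_1<\Lambda\pi_1$. Then $q_1\le\pi_A\le\Lambda\theta$ and $k\le2\Lambda\pi_1$. The inequality $\pi_1^2\le kq_1$ gives $\pi_1\le2\Lambda^2\theta$. So all $\pi_j\le1/2$ and $k\le\Lambda$. Since $\hat I\ge0$, we get $E\le\operatorname{Tr}W_A+2k\prec1$.

Suppose $kv_1\ge\Lambda\pi_1$. At $s=-1$, equation (19) forces $y\pi_1\ge1$, so
$$-\beta'(-1)-k\ge\frac{kv_1}{2\pi_1}\ge\frac\Lambda2 .$$
If $\pi_1\le1/2$, equation (19) gives $\hat s\le\log2$. If $\pi_1>1/2$, then at $s=1$ either the maximizer is $0$ or $y\le-1/2$. In both cases, $k+\beta'(1)\ge kv_1/2\ge\Lambda/4$.

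Thus, for $|s|\ge2$ on each side that needs a bound,
$$\beta(s)-\beta(0)+ks\ge\Lambda|s|/8 .$$
By Lemma 3 and convexity of the deterministic mean, $I_A(s)-I_A(0)-ks\ge-C|s|$ with probability at least $1-2e^{-|s|}$. For $\Lambda$ large, convexity of $I_A+\beta$ gives $\mathbb P(|\hat s|>m)\le4e^{-m}$ for $m\ge2$. So $E\le|\hat s\xi|\prec1$, and (20) is proved.

*Step 5: the two distances.* Apply Proposition 2 and (11) conditionally on $W_A$, with $U=V_h$. By (20), replacing $F_h$ by an independent $\mathsf N(0,V_h)$ variable costs $O(\theta)$ in $d_W$ and $O(\theta/\sqrt V)$ in $d_{TV}$.

By induction and (20), $d_W(F_A-E,\mathsf N(0,V_A))\lesssim\theta$. Convolution with $\mathsf N(0,V_h)$ does not increase this distance. It also makes the total variation distance at most this distance divided by $\sqrt{V_h}$. This proves Theorem 1 for $K$ hops.

*Step 6: proof of (18).* Lemma 3 now applies to $K$ hops. It bounds both differences in (18) by $C_p/\theta$ in $L^p$. By (2), the contribution of $\mathcal G^c$ is therefore negligible.

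On $\mathcal G$, Lemma 7 gives $\kappa-\hat k\prec\hat\nu$ conditionally, and $|\hat k-k|\le|\xi|$. By (22), $\hat\pi_1\lesssim\pi_1(1+|\xi|/k)\prec\pi_1$, so $\hat\nu\le\max\{\hat\pi_A,\hat\pi_1\}\prec\pi_\star$. Together with $\mathbb E[\hat\nu^2;\mathcal G]\lesssim\nu^2$, this gives the first two claims.

For the third, regard $k(q\boxplus\tilde q)$ as a function of $(k,kq,k\tilde q)$. Its last two partial derivatives are $(\tilde v/\Delta)^2$ and $(v/\Delta)^2$, which lie in $[0,1]$. By homogeneity, the first is at most $q+\tilde q$ in modulus. Hence (23) gives
$$\mathbb E\big[|\hat k(\hat q_A\boxplus\hat q_1)-k(q_A\boxplus q_1)|;\mathcal G\big]\lesssim\pi_\star\nu .$$
The conditional estimate for $\kappa_2$ in Proposition 2 completes the induction. ∎

## Appendix E. Proof of Theorem 2

Sufficiency follows from Theorem 1. For necessity, suppose the CLT holds along a subsequence with $\theta\ge c\sqrt V$. Since $\theta\le1$, we may assume $V\to V_\infty<\infty$. Constants may now depend on the subsequence.

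*Case 1: $V_\infty>0$.* Then $kv_1$ is bounded by (2). Since $V$ is bounded, (3) shows that $k$ is bounded.

For an integer $s$, the squared determinant of an $r\times r$ standard Gaussian matrix has $L^s$ norm at most $(r+s)!/s!$. Apply Cauchy–Binet and Minkowski's inequality hop by hop, and use $\det(1-P_j)e_r(D_j^{-1})\le k^r/r!$. For $0<t<1$, this gives
$$\|e^F\|_s\le e^{Kk}\sum_r\binom{r+s}r^K\frac{k^r}{r!}\le e^{Kk}(1-t)^{-K(s+1)}\exp(kt^{-K}).$$
Taking $t=s^{-1/(K+1)}$ yields $\log\mathbb Ee^{sF}\le Cs^{2-1/(K+1)}$ for large $s$. By Fatou's lemma, the same bound holds for $s^2V_\infty/2$. This is false for large $s$.

*Case 2: $V_\infty=0$.* Then $\nu,\theta\to0$ by (2) and (3). Choose $a\ne b$ maximizing $\pi_a\pi_b$, with $b\ne0$. Eventually $\pi_a\pi_b/k\ge\theta/2$. Place $\Sigma_b$ last. The bound on $\mathbb P(\mathcal G^c)$ and the estimates (22) hold with $b$ in place of $1$, because $v_b\ge v_1$.

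We have $\lambda\ge c\pi_a$ with probability at least $0.9$. To see this, place $\Sigma_a$ first. One diagonal entry of the Gram matrix at that end equals $\|D_a^{-1}\|$ times a product of $K-1$ nonnegative Gaussian quadratic forms. Each has mean at least $1$, so it is below $\epsilon$ with probability at most $e\epsilon$.

In the conditional single-hop system, let $j$ be a column with the largest $\tilde p_j$. Up to a term independent of $z_j$,
$$I=\log\big(1-\tilde p_j+\tilde p_jz_j^*G^{(j)}z_j\big).$$
By Lemma 6 and (22), there is an event $\Omega$ of probability at least $2/3$ on which
$$z_j^*G^{(j)}z_j\le C,\qquad \|G^{(j)}\|\ge\max_iG_{ii}\ge c\pi_a,\qquad \tilde p_j/\hat k\ge c\pi_b/k .$$
Let $\mathsf e$ be the squared modulus of the standardized coordinate of $z_j$ along the top eigenvector of $G^{(j)}$. It is a standard exponential variable, independent of the remaining randomness.

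On $\Omega$, replacing $\mathsf e$ by $\mathsf e+y$ raises $I$ by at least $\log(1+c\theta y)$. This shift multiplies probabilities by $e^{-y}$. Hence
$$\mathbb P\big(F\ge\log(1+c\theta y)\big)\ge e^{-y}\,\mathbb P(F\ge0,\Omega)\ge e^{-y}\big(\tfrac16-o(1)\big).$$
In the limit, $1-\Phi(c'y)\ge e^{-y}/6$ for every $y>0$, which is impossible. ∎

## Appendix F. Proof of Proposition 1

As $\rho\to\infty$, we have $k\to n$, $\theta\to1/(m-n)$ and $V\to K\log\frac m{m-n}$. It suffices to prove the lower bounds for the limiting law.

By Bartlett's decomposition, $F$ converges in law and in mean to a sum of $K$ independent copies of
$$\sum_{l=m-n+1}^m\Big(\log\Gamma_l-\int_{l-1}^l\log t\,dt\Big),$$
where the $\Gamma_l$ are independent gamma variables of shape $l$. For $l\ge2$, the difference $\psi(l)-\int_{l-1}^l\log t\,dt$ is positive and of order $l^{-2}$. Thus the limiting mean satisfies $b\asymp\theta$, which gives the Wasserstein lower bound. The limiting variance is comparable to $V\ge\log2$.

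We use the identity
$$\arg\Gamma(l+\mathrm it)=t\psi(l)+\sum_{j\ge0}\Big(\frac t{l+j}-\arctan\frac t{l+j}\Big).$$
For $0<t\le c/\sqrt V$, it shows that the characteristic function of the limit has argument in $[tb,Ct\theta]$. Its modulus is at least $1/2$. So $\mathbb E\sin(tF)\gtrsim t\theta$, whereas this expectation vanishes for a centered Gaussian.

Average $\sin(tx)$ over $t$, with $t\sqrt V$ drawn from a fixed smooth density supported in $(c/2,c)$. The result is a test function of bounded total variation whose two expectations differ by at least $c\theta/\sqrt V$. This bounds the distance between the distribution functions from below, and hence also $d_{TV}$. ∎
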